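\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{exs}[dfn]{Examples}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\al}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\title{Formality for singular Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We extend Calaque's formality theorem to Lie algebroids whose module of sections need not be locally free, or even flat.
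For a finitely generated Lie algebroid over a normal domain it is enough that a connection exists, and this is exactly the
condition for the Hochschild-Kostant-Rosenberg map to be a linear homotopy equivalence. As an application we quantize
triangular structures on such algebroids, and obtain longitudinal star-products on singular foliations with a connection.
\end{abstract}

\section*{Introduction}

The aim of this paper is to remove from the formality theorem for Lie algebroids the assumption that the algebroid is a
vector bundle. Building on the work of Kontsevich \cite{K} and Dolgushev \cite{D}, Calaque \cite{C} constructed an
$L_\infty$-quasi-isomorphism from the polyvector fields $T_{poly}E$ to the polydifferential operators $D_{poly}E$ of a
smooth Lie algebroid $E$. This has been extended to Hochschild chains \cite{CDH}, to ringed sites and homotopy Gerstenhaber
structures \cite{CV1,CV2}, and to Lie pairs and dg manifolds \cite{LSX1,LSX2}. In all these works the algebroid is locally
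free of finite rank. When the anchor vanishes there are also universal formulas, which come from the quantization of Lie
bialgebras \cite{H}.

Local freeness is used to choose frames, and to contract indices along the oriented cycles of Kontsevich's graphs. These
cycles cannot be eliminated from a universal formula \cite{S,Di,W}. We show that a connection and a trace on endomorphisms
suffice. A trace exists for every finitely generated module over a normal domain, however singular the module is. The
theorem therefore covers, for instance, the logarithmic vector fields of any hyperplane arrangement, the vector fields
vanishing on any subscheme, and the foliations of a normal variety generated by commuting vector fields. Our tensor
products are the ordinary ones: the algebroid is never replaced by a resolution.

The proof departs from \cite{C,D} at two points. First, on decomposable polyvector fields Kontsevich's operators are
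combinations of the aromatic forests of numerical analysis \cite{MV}. These make sense as soon as one has a trace, an idea
which we take from Fl\o ystad, Manchon and Munthe-Kaas \cite{FMM}. Second, we resolve the algebras on which $D_{poly}E$ acts
rather than $D_{poly}E$ itself, and conclude by homotopy transfer. The flat connection is Fedosov's \cite{F} in the form
given in \cite{D,C}, and the twisting in the presence of curvature is close to \cite{KS}.

Section 1 contains the statements and the examples, and says what is left open. In section 2 we construct Fedosov
resolutions without frames and prove the Hochschild-Kostant-Rosenberg theorem. The formality theorem and its version for
sheaves are proved in section 3. Two appendices deal with $L_\infty$-morphisms and with traces.

Throughout, $k$ is a field containing $\R$ and $R$ is a commutative $k$-algebra. Tensor products of $R$-modules, and their
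exterior and symmetric powers, are taken over $R$.

\section{Main results}

\subsection{Preliminaries: Lie algebroids, connections and traces}\label{sec:pre}

By a \emph{Lie algebroid} over $R$ we mean a Lie-Rinehart algebra \cite{R}. This is an $R$-module $E$ with a $k$-linear Lie
bracket and an $R$-linear Lie morphism $\rho:E\to\Der_kR$ such that $[u,fv]=f[u,v]+u(f)v$, where $u(f)=\rho(u)f$. Nothing is
assumed about the module $E$. A Lie subalgebroid of $\Der_kR$ is called a \emph{singular foliation}.

Let $UE$ be the enveloping algebra of $E$, viewed as a left $R$-module, and let $\Delta:UE\to UE\otimes UE$ be its
coproduct. As in \cite{C} we set
$$T_{poly}E=\bigoplus_{m\geq0}\wedge^mE,\qquad D_{poly}E=\bigoplus_{m\geq0}(UE)^{\otimes m},$$
with the $m$-th summands in degree $m-1$. The first is a differential graded Lie algebra (DGLA) with the Schouten bracket and
zero differential. The second is a DGLA with the Gerstenhaber bracket and the differential $[m_0,\cdot]$, where
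$m_0=1\otimes1$. Up to sign this is the cobar differential of the coalgebra $UE$, so it is $R$-linear. Antisymmetrization is
an $R$-linear morphism of complexes
$$U_{hkr}:T_{poly}E\to D_{poly}E,\qquad
v_1\wedge\dots\wedge v_m\mapsto\frac1{m!}\sum_\sigma\epsilon(\sigma)\,v_{\sigma(1)}\otimes\dots\otimes v_{\sigma(m)}.$$

We will use the following description of $D_{poly}E$. An \emph{$E$-algebra} is a commutative $R$-algebra $S$ whose
$R$-module structure is extended to a $UE$-module structure in which $E$ acts by derivations. An element
$P_1\otimes\dots\otimes P_m$ acts on $S$ by $(s_1,\dots,s_m)\mapsto P_1(s_1)\cdots P_m(s_m)$, and this is a DGLA morphism
from $D_{poly}E$ to the Hochschild cochains of $S$. The free $E$-algebra on $s_1,\dots,s_m$ is
$\Sym(UE\,s_1\oplus\dots\oplus UE\,s_m)$, and its multilinear part is $(UE)^{\otimes m}$. Hence, by Yoneda's lemma,
\begin{equation}\label{eq:yoneda}
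(UE)^{\otimes m}=\{\textrm{$k$-multilinear operations $S^m\to S$ natural in the $E$-algebra $S$}\}.
\end{equation}

A \emph{connection} on $E$ is a $k$-bilinear map $\nabla:E\times E\to E$ with $\nabla_{fu}v=f\nabla_uv$ and
$\nabla_u(fv)=f\nabla_uv+u(f)v$. It is \emph{torsion free} if $\nabla_uv-\nabla_vu=[u,v]$. Any connection becomes torsion
free when half of its torsion is subtracted.

\begin{dfn}\label{dfn:trace}\emph{
Let $E$ be a Lie algebroid with a connection $\nabla$. A \emph{trace} on $E$ is an $R$-linear map $\tr:\End_RE\to R$ such that
$$\tr(ab)=\tr(ba),\qquad\tr(\lambda\otimes v)=\lambda(v),\qquad\tr[\nabla_u,a]=u(\tr a)$$
for all $a,b\in\End_RE$, $\lambda\in\Hom_R(E,R)$ and $u,v\in E$. Given the first condition, the third does not depend on
$\nabla$.}

\emph{A \emph{traced connection} on $E$ consists of a torsion free connection $\nabla$ and a morphism $\varphi:E\to E'$ of
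Lie algebroids over $R$, where $E'$ has a torsion free connection $\nabla'$ and a trace, and
$\varphi(\nabla_uv)=\nabla'_{\varphi u}\varphi v$.
}\end{dfn}

The main case is $\varphi=\mathrm{id}$. The next proposition is proved in appendix \ref{sec:B}.

\begin{prop}\label{prop:traces}
A Lie algebroid $E$ admits a traced connection in each of the following cases:
\begin{enumerate}
\item $E$ has a connection and is finitely generated, and $R$ is an integrally closed domain;
\item $E$ has a connection and a finite resolution by finitely generated projective modules;
\item $\rho(E)$ is a finitely generated projective module.
\end{enumerate}
\end{prop}

\subsection{Formality for singular Lie algebroids}

We first determine when the Hochschild-Kostant-Rosenberg theorem holds in the form it takes for vector bundles.

\begin{thm}\label{thm:hkr}
For any Lie algebroid $E$ the following are equivalent:
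\begin{enumerate}
\item $E$ admits a connection;
\item $U_{hkr}$ is a homotopy equivalence of complexes of $R$-modules.
\end{enumerate}
If $R$ is Noetherian and $E$ is finitely generated, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{2}
\item $U_{hkr}\otimes M$ is a quasi-isomorphism for every $R$-module $M$.
\end{enumerate}
\end{thm}

Our main result is the following.

\begin{thm}[Formality]\label{thm:formal}
Let $E$ be a Lie algebroid with a traced connection. There is an $L_\infty$-quasi-isomorphism $U=(U_n)_{n\geq1}$ from
$T_{poly}E$ to $D_{poly}E$ with $U_1=U_{hkr}$. It is equivariant under every automorphism of the data, and it commutes with
every morphism of Lie algebroids over $R$ which preserves the connections and the maps to $E'$.
\end{thm}

The sections of a smooth Lie algebroid form a finitely generated projective module, so theorem \ref{thm:formal} contains the
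formality theorem of \cite{C} and its equivariant version. Combined with theorem \ref{thm:hkr} and proposition
\ref{prop:traces}, it shows that over a normal base there is no obstruction beyond the linear one.

\begin{cor}\label{cor:normal}
Let $E$ be a finitely generated Lie algebroid over a normal Noetherian domain. Then $E$ admits a connection if and only if
$U_{hkr}$ is a quasi-isomorphism with coefficients in every module, and in that case $U_{hkr}$ is the first component of an
$L_\infty$-quasi-isomorphism.
\end{cor}

On a variety which is not affine, connections are needed only locally.

\begin{thm}\label{thm:sheaf}
Let $X$ be a normal variety over $k$ and let $E$ be a coherent Lie algebroid on $X$ which admits a connection near every
point. There is a sheaf of DGLA $\widetilde D$ with an $L_\infty$-quasi-isomorphism $T_{poly}E\to\widetilde D$ and a
quasi-isomorphism $D_{poly}E\to\widetilde D$ of sheaves of DGLA.
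\end{thm}

\begin{exs}\label{exs}\emph{
(i) Let $E'$ be a Lie algebroid of finite rank with a torsion free connection $\nabla'$. Every submodule $E\subset E'$ with
$\nabla'_EE\subset E$ is a Lie algebroid with a traced connection. No finiteness is needed, and $R$ may be $C^\infty(X)$.
One can take $E=I\cdot E'$ for any ideal $I$. One can also take the vector fields on $k^d$ tangent to each member of any
family of affine subspaces, with the flat connection. For a hyperplane arrangement this module is flat only when the
arrangement is free.}

\emph{(ii) Let $v_1,\dots,v_r$ be commuting derivations of an integrally closed domain $R$, and let $E=\sum Rv_i$. If
$\sum f_iv_i=0$, taking the bracket with $v_j$ gives $\sum v_j(f_i)v_i=0$. So $\nabla_u(\sum f_iv_i)=\sum u(f_i)v_i$ is a
well-defined connection.}

\emph{(iii) By proposition \ref{prop:traces}(3), theorem \ref{thm:formal} applies to every Lie algebroid over a smooth affine
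curve, and to every transitive Lie algebroid over a smooth affine variety. The kernel of the anchor is arbitrary.}

\emph{(iv) Let $E$ be any finitely generated torsion-free Lie algebroid over an integrally closed domain. Choose a
connection $\nabla$ over the field of fractions, and $f\neq0$ with $f\nabla_EE\subset E$. Since
$\nabla_{fu}(fv)=f(u(f)v+f\nabla_uv)$, the subalgebroid $fE$ has a connection. As a module it is isomorphic to $E$.
}\end{exs}

The theorem does not reach all singular foliations. Let $E$ be generated by the infinitesimal rotations $v_1,v_2,v_3$ of
$k^3$, with $v_1=x_2\partial_3-x_3\partial_2$. The relations are generated by $\sum x_iv_i=0$. Suppose that
$\nabla_{v_i}v_j=\sum\Gamma_{ij}^lv_l$ is a connection. Linearity in the first argument forces $\Gamma_{ij}^l(0)=0$ for
$l\neq i$. Applying $\nabla_{v_1}$ to the relation shows that $-x_3+\sum x_j\Gamma_{1j}^2$ is divisible by $x_2$, which is
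impossible. For such an algebroid the equivalent conditions of theorem \ref{thm:hkr} fail. We do not decide when $D_{poly}E$
is nevertheless formal over $k$. We also do not know whether the trace can be omitted from theorem \ref{thm:formal}; by
\cite{Di,W} this could not be done with a universal graph formula.

\subsection{Quantization of triangular structures}

Following Xu \cite{X}, a \emph{twistor} is an element $J=m_0+O(\hbar)$ of $(UE\otimes UE)[[\hbar]]$ which satisfies
$[J,J]=0$ and has $1$ as a unit. It defines a star-product on every $E$-algebra, and it is the datum used in \cite{X,C} to
quantize a triangular Lie bialgebroid.

\begin{thm}\label{thm:quant}
\begin{enumerate}
\item Let $E$ have a traced connection. Every $\Lambda\in\wedge^2E$ with $[\Lambda,\Lambda]=0$ is quantized by a twistor
$J=m_0+\hbar U_{hkr}(\Lambda)+O(\hbar^2)$. More generally, twistors up to equivalence correspond bijectively to gauge
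classes of solutions $\Lambda\in\hbar\wedge^2E[[\hbar]]$.
\item Let $E$ be a singular foliation with a connection on a normal affine variety $\mathrm{Spec}\,R$. Call
\emph{longitudinal} the multilinear operations on $R$ which come from $T_{poly}E$ or $D_{poly}E$. The DGLA of longitudinal
polydifferential operators is $L_\infty$-quasi-isomorphic to that of longitudinal polyvector fields. In particular, every
longitudinal Poisson bracket has a longitudinal star-product.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Take $J=m_0+\sum_{n\geq1}\frac{\hbar^n}{n!}U_n(\Lambda,\dots,\Lambda)$. The Maurer-Cartan equation for $J-m_0$ is
$[J,J]=0$, and $1$ is a unit by lemma \ref{lem:first}. An $L_\infty$-quasi-isomorphism induces a bijection on gauge classes
of formal Maurer-Cartan elements \cite[section 4.4]{K}, which gives the second statement.

(2) Let $Q$ be the field of fractions. The $Q$-vector space $E\otimes Q$ is a subspace of $\Der_kQ$, so its polyvector fields
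and polydifferential operators act faithfully on $R$. Hence the two longitudinal DGLA are the quotients of $T_{poly}E$ and
$D_{poly}E$ by their $R$-torsion. The morphism $U$ commutes with localization (section \ref{sec:nat}), so it descends to
these quotients. So does the $R$-linear homotopy equivalence of theorem \ref{thm:hkr}. We conclude as in (1).
\end{proof}

\section{Fedosov resolutions without frames}\label{sec:2}

In this section $E$ is any Lie algebroid with a torsion free connection $\nabla$.

\subsection{Formal tensors}

For an $R$-module $M$ put
$$\cP^q(M)=\prod_{l\geq0}\Hom_R(\wedge^qE\otimes\Sym^lE,M),\qquad\cP(M)=\bigoplus_{q\geq0}\cP^q(M).$$
We think of these as $q$-forms with values in the formal $M$-valued functions of a point $y\in E$, and we call $l$ the degree
in $y$. Let $\cH:\cP(M)\to M$ be the projection onto the factor $q=l=0$.

By means of the shuffle coproducts of $\wedge E$ and $\Sym E$, every $R$-multilinear map $M_1\times\dots\times M_r\to M$
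induces a map $\cP(M_1)\times\dots\times\cP(M_r)\to\cP(M)$. Identities between multilinear maps remain true for the induced
maps, with Koszul signs. For instance $\cP(S)$ is graded commutative if $S$ is a commutative $R$-algebra.

The $l$-th derivative of $F\in\cP(M)$ is the element $F^{(l)}\in\cP(\Hom_R(\Sym^lE,M))$ given by
$F^{(l)}(\omega\otimes w)(w')=F(\omega\otimes ww')$. Derivatives obey the Leibniz rule with respect to all induced maps. For
a \emph{vector field} $X\in\cP(E)$ let $\partial_XF$ be the contraction of $X$ with $F^{(1)}$. The bracket
$[X,Y]=\partial_XY-(-1)^{|X||Y|}\partial_YX$ makes $\cP(E)$ a graded Lie algebra, which acts on each $\cP(M)$.

Let $\iota\in\cP^1(E)$ be the identity of $E$, constant in $y$, and let $\delta=\partial_\iota$. This is the transpose of the
Koszul differential of $\wedge E\otimes\Sym E$. The transpose of the de Rham differential, divided by $q+l$ (and set to zero
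for $q=l=0$), is an operator $\kappa$ which raises the degree in $y$ by one. For any module $E$ one has
\begin{equation}\label{eq:homotopy}
\delta\kappa+\kappa\delta=1-\cH,\qquad\delta^2=\kappa^2=0.
\end{equation}

\subsection{Flattening the connection}

If $M$ carries an $E$-connection, so does $\Hom_R(\Sym E,M)$, and the Chevalley-Eilenberg formula defines a covariant
exterior derivative $\nabla$ on $\cP(M)$. It commutes with $F\mapsto F^{(1)}$, and it is a derivation of the map induced by
any parallel multilinear map. The absence of torsion means that $\nabla\iota=0$, whence $\nabla\delta+\delta\nabla=0$.

Let $\Theta\in\cP^2(E)$ be the vector field, linear in $y$, given by
$\Theta(u,v)(y)=-([\nabla_u,\nabla_v]-\nabla_{[u,v]})y$. Put $d_0=\nabla-\delta$. Then $d_0^2=\partial_\Theta$ on $\cP(M)$
when $M$ is a $UE$-module, and $d_0^2=[\Theta,\cdot]$ on $\cP(E)$. Bianchi's identities read $\delta\Theta=\nabla\Theta=0$.

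\begin{prop}\label{prop:flat}
The equation $A=\kappa(\Theta+\nabla A+\frac12[A,A])$ has a unique solution $A\in\cP^1(E)$ of degree at least two in $y$. It
satisfies
\begin{equation}\label{eq:A}
\Theta+d_0A+\tfrac12[A,A]=0.
\end{equation}
\end{prop}

\begin{proof}
The equation is solved by induction on the degree in $y$. Let $C$ be the left-hand side of (\ref{eq:A}). Since $\kappa A=0$
and $\cH A=0$, (\ref{eq:homotopy}) gives $\kappa\delta A=A$, that is, $\kappa C=0$. From $d_0\Theta=0$ and
$d_0^2=[\Theta,\cdot]$ we get $d_0C+[A,C]=0$. As $\cH C=0$, it follows that $C=\kappa\delta C=\kappa(\nabla C+[A,C])$. This
forces $C=0$, because $\kappa$ raises the degree in $y$.
\end{proof}

We thus have differentials $D=d_0+\partial_A$ on $\cP(M)$, for every $UE$-module $M$, and $D=d_0+[A,\cdot]$ on $\cP(E)$.

\subsection{Contractions}

Let $M$ be a $UE$-module or $E$ itself, and put $D'=D+\delta$. The operator $\kappa D'$ raises the degree in $y$, so we may
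define
$$\tau=\sum_{j\geq0}(\kappa D')^j\big|_M:M\to\cP^0(M),\qquad h=-\sum_{j\geq0}\kappa(D'\kappa)^j.$$
Since $\cH D'=0$, the homological perturbation lemma applied to (\ref{eq:homotopy}) gives
\begin{equation}\label{eq:contraction}
D\tau=0,\quad\cH D=0,\quad\cH\tau=1,\quad1-\tau\cH=Dh+hD,\quad h^2=h\tau=\cH h=0.
\end{equation}
In particular $\tau(m)$ is the unique $D$-closed element of degree $0$ with $\cH\tau(m)=m$.

\begin{lem}\label{lem:tau}
For $f\in R$ and $u,v\in E$ one has
$$\tau(fv)=\tau(f)\tau(v),\qquad\tau(v(f))=\partial_{\tau v}\tau(f),\qquad\tau[u,v]=[\tau u,\tau v].$$
If $S$ is an $E$-algebra, $\tau:S\to\cP^0(S)$ is a morphism of algebras.
\end{lem}

\begin{proof}
The differential $D$ is a derivation of all these operations, so it suffices to compare the images under $\cH$. Modulo terms
of degree at least two in $y$ we have $\tau f=f+y(f)$ and $\tau v=v+\nabla_yv$. Hence $\cH\partial_{\tau v}\tau f=v(f)$ and
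$\cH[\tau u,\tau v]=\nabla_uv-\nabla_vu=[u,v]$. The other cases hold because $\cH$ is multiplicative.
\end{proof}

\subsection{Proof of theorem \ref{thm:hkr}}

Assume (1). We first show that $UE$ is isomorphic to $\Sym E$ as a coalgebra, as is known for vector bundles (see
\cite{LGSX}).

By lemma \ref{lem:tau}, for every $R$-module $M$ the space $\cP^0(M)$ is a $UE$-module, with $f$ acting as $\tau(f)$ and $v$
as $\partial_{\tau v}$. Take $M=\Sym E$ and define
$$c:UE\to\Sym E,\qquad c(P)=\cH(P\cdot\mathrm{id}).$$
This map is $R$-linear and is the identity on $R$ and on $E$. Since $\tau v=v$ modulo $y$, it sends a product $v_1\cdots v_l$
to the symmetric product plus terms of lower degree. So $\mathrm{gr}\,c$ is a left inverse of the canonical surjection
$\Sym E\to\mathrm{gr}\,UE$, and $c$ is an isomorphism.

On the induced product $\cP^0(M)\times\cP^0(N)\to\cP^0(M\otimes N)$ the algebra $UE$ acts through its coproduct. The product
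of $\mathrm{id}$ with $\mathrm{id}$ is the coproduct $\Delta$ of $\Sym E$. Applying $P$ and then $\cH$ gives
$\Delta c(P)=(c\otimes c)\Delta P$. Thus $c$ identifies the complex $D_{poly}E$ with the cobar complex of $\Sym E$,
compatibly with $U_{hkr}$.

The part of degree $n$ in $E$ of this cobar complex is $(C_n\otimes_{\mathbb Q}E^{\otimes n})_{S_n}$, where $C_n$ is a
complex of rational representations of the symmetric group which does not depend on $E$. By the classical
Hochschild-Kostant-Rosenberg theorem for vector spaces, antisymmetrization is a quasi-isomorphism from the sign
representation to $C_n$. By semisimplicity it is an equivariant homotopy equivalence. This proves (2).

Assume (2). As $T_{poly}E$ has zero differential, a homotopy inverse of $U_{hkr}$ gives an $R$-linear map $p:UE\to E$ which is
the identity on $E$. Then $\nabla_uv=p(uv)$ is a connection, since $u\,fv=f\,uv+u(f)v$ in $UE$.

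Clearly (2) implies (3). Assume (3), with $R$ Noetherian and $E$ finitely generated, and let $F_2\subset UE$ be the submodule
of elements of order at most two. The differential of $D_{poly}E$ vanishes in degree $-1$, so $E\otimes M\to UE\otimes M$ is
injective for all $M$. Thus $E$ is a pure submodule of $F_2$ with finitely presented quotient, hence a direct summand. A
projection $p:F_2\to E$ defines a connection as before. \qed

\section{Proof of theorem \ref{thm:formal}}

We fix a traced connection on $E$ and an $E$-algebra $S$. Primes refer to the objects of section \ref{sec:2} built from
$(E',\nabla')$.

\subsection{Kontsevich's morphism in the presence of a trace}\label{sec:fiber}

The morphism $\varphi$ induces maps $\varphi^*:\cP'(M)\to\cP(M)$. Call two vector fields $X\in\cP(E)$ and $X'\in\cP'(E')$
\emph{related} if $\varphi\circ X=\varphi^*X'$. Then $\varphi^*$ intertwines the derivatives of all orders along related
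vector fields. Put
$$\cO=\cP'(R),\qquad\al=\{\textrm{related pairs }(X,X')\},\qquad\cA=\cP(S).$$
Then $\al$ is a graded Lie algebroid over $\cO$, and $\cA$ is an $\cO$-algebra on which $\al$ acts by derivations. The case
$\varphi=\mathrm{id}$, where $\al=\cP(E)$, already shows all the ideas. Let $\cT$ be the graded Lie algebra of polyvector
fields of $\al$ over $\cO$.

The map $\varphi^*$ commutes with $\delta$, $\kappa$ and $\nabla$. So $(\Theta,\Theta')$, $(A,A')$ and
$(\tau v,\tau'\varphi v)$ belong to $\al$; we denote them by $\Theta$, $A$ and $\tau v$. By lemma \ref{lem:tau}, $\tau$ extends
multiplicatively to a morphism of graded Lie algebras $\tau:T_{poly}E\to\cT$ whose image is $D$-closed.

We now write formulas for even elements only. The general case follows by multiplying odd elements by auxiliary odd
constants.

Consider vector fields $X_a\in\al$ and functions $F_b$ in $\cO$ or $\cA$, indexed by disjoint finite sets $V$ and $W$. We call
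them the \emph{factors}. A \emph{diagram} is a map $t:V\to V\sqcup W$, pictured by the arrows $a\to t(a)$. A connected
component of a diagram is either a tree with root in $W$, or an oriented cycle with trees attached. For a vertex $c$ which
is not on a cycle, with factor $Z_c$ and $t^{-1}(c)=\{a_1,\dots,a_l\}$, define recursively
$$Y_c=Z_c^{(l)}(Y_{a_1},\dots,Y_{a_l}).$$
If $c\in V$ this is an element of $\al$. For a vertex $c$ on a cycle, let $a_1,\dots,a_l$ be its preimages off the cycle, and
put
$$e_c=(X'_c)^{(l+1)}(Y'_{a_1},\dots,Y'_{a_l},\,\cdot\,)\in\cP'(\End_RE').$$
The value of a tree with root $b$ is $Y_b$. The value of a component with cycle $c_1\to\dots\to c_s\to c_1$ is
$\tr(e_{c_s}\cdots e_{c_1})\in\cO$, which is well defined because the trace is cyclic. Let $\langle t\rangle\in\cA$ be the
product of the values of the components.

The same definition applies to ordinary functions and vector fields on $\R^d$, with the ordinary trace. It gives
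\begin{equation}\label{eq:coord}
\langle t\rangle=\sum_{i:V\to\{1,\dots,d\}}\ \prod_{c\in V}\Big(\prod_{t(a)=c}\partial_{i(a)}\Big)X_c^{i(c)}\
\prod_{b\in W}\Big(\prod_{t(a)=b}\partial_{i(a)}\Big)F_b.
\end{equation}

\begin{lem}\label{lem:rules}
The following rules hold in the present setting, as they do on $\R^d$.
\begin{enumerate}
\item If $F_b=\langle s\rangle$ for a diagram $s$ on further factors, then $\langle t\rangle$ is the sum of the values of the
diagrams obtained by replacing $b$ with $s$ and redirecting each arrow which ended at $b$ to some vertex of $s$.
\item If $X_c=\partial_XZ$, then $\langle t\rangle$ is the sum of the values of the diagrams obtained by replacing $c$ with two
vertices $X\to Z$. The arrow which left $c$ now leaves $Z$, and each arrow which ended at $c$ is redirected to $X$ or $Z$.
\item If $X_c=FZ$ with $F\in\cO$, the same holds with $c$ replaced by two unconnected vertices $F$ and $Z$.
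\end{enumerate}
\end{lem}

\begin{proof}
Rule (1), and rules (2) and (3) when $c$ is not on a cycle, are the Leibniz rule for higher derivatives. Here we use that
composition and trace are $R$-multilinear, and that the vector fields in $\al$ are related.

Let $c$ be on a cycle. We omit primes, and write $Y_I$ for the list $(Y_{a_i})_{i\in I}$. In case (2),
$$e_c=\sum_{I\sqcup J=\{1,\dots,l\}}Z^{(|I|+2)}\big(Y_I,X^{(|J|)}(Y_J),\cdot\big)
+Z^{(|I|+1)}(Y_I,\cdot)\circ X^{(|J|+1)}(Y_J,\cdot).$$
In the first term $X$ belongs to a tree attached to the cycle, and in the second it lies on the cycle. In case (3),
$$e_c=\sum_{I\sqcup J=\{1,\dots,l\}}F^{(|I|)}(Y_I)\,Z^{(|J|+1)}(Y_J,\cdot)+F^{(|I|+1)}(Y_I,\cdot)\otimes Z^{(|J|)}(Y_J).$$
The first term gives the diagrams in which the cycle passes through $Z$. For the second we use
$\tr(a\circ(\lambda\otimes v))=\lambda(av)$. This identity opens the cycle into a tree with root $F$, which is the diagram in
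which the arrow of the cycle is redirected to $F$.
\end{proof}

\begin{lem}\label{lem:indep}
Fix $V$ and $W$. If $\sum_tc_t\langle t\rangle=0$ for all polynomial factors on $\R^{|V|}$, then all $c_t$ vanish.
\end{lem}

\begin{proof}
Index the coordinates by $V$. Given $t_0$, take
\begin{equation}\label{eq:test}
X_c=\Big(\prod_{t_0(a)=c}y^a\Big)\partial_c,\qquad F_b=\prod_{t_0(a)=b}y^a.
\end{equation}
In (\ref{eq:coord}) only $i=\mathrm{id}$ contributes, and $\langle t\rangle(0)$ is $1$ for $t=t_0$ and $0$ otherwise.
\end{proof}

Let $\cU$ be Kontsevich's morphism (theorem \ref{thm:K}). Take decomposable polyvector fields
$\gamma_i=F_i\,X_{i1}\wedge\dots\wedge X_{ip_i}$ on $\R^d$. In the operator attached to a graph, each edge carries the index of
one vector field $X_{ij}$, and by the Leibniz rule it differentiates one factor of its target. Therefore
\begin{equation}\label{eq:forest}
\cU_n(\gamma_1,\dots,\gamma_n)(f_1,\dots,f_m)=\sum_tc_t\langle t\rangle,
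\end{equation}
where $t$ runs over the diagrams on the factors $X_{ij}$, $F_i$, $f_l$, and the real numbers $c_t$ do not depend on $d$.

\begin{prop}\label{prop:fiber}
Formula (\ref{eq:forest}), with $F_i\in\cO$, $X_{ij}\in\al$ and $f_l\in\cA$, defines an $L_\infty$-morphism $\cU$ from $\cT$ to
the Hochschild cochains of the graded algebra $\cA$. It commutes with $d_0$. It has properties (1)--(4) of theorem
\ref{thm:K}, where (3) holds for every $X\in\al$ whose two components have zero second derivative.
\end{prop}

\begin{proof}
Consider the following assertions:
\begin{itemize}
\item the right-hand side of (\ref{eq:forest}) is antisymmetric in $X_{i1},\dots,X_{ip_i}$, and is unchanged when a function
is moved from $F_i$ to one of the $X_{ij}$, so that it depends only on $\gamma_i\in\cT$;
\item $\cU_n$ is graded symmetric, and the $L_\infty$-equations hold;
\item properties (1) and (2) hold.
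\end{itemize}
The Schouten bracket of decomposable polyvector fields is a sum of decomposable ones, each having one factor
$\partial_XZ$ or $\partial_XF$. The Gerstenhaber bracket and the Hochschild differential are made of substitutions of the kind
treated in lemma \ref{lem:rules}(1). So lemma \ref{lem:rules} turns each assertion, evaluated on decomposable polyvector
fields, into an identity $\sum c'_t\langle t\rangle=0$, with the same coefficients $c'_t$ as on $\R^d$. On $\R^d$ the assertion
is true for all $d$. By lemma \ref{lem:indep} every $c'_t$ vanishes, so the assertion is true here.

For (3), let $n\geq2$ and let $\gamma_1=X$ be a vector field. Kontsevich's formula is invariant under translations, so on
$\R^d$ it vanishes for all affine $X$. If at most one arrow of $t_0$ ends at $X$, the corresponding test field in
(\ref{eq:test}) is affine. Hence $c_{t_0}=0$. All the other diagrams have value zero when $X^{(2)}=0$. In the same way, (4) on
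$\R^d$ shows that $c_t=0$ when no arrow ends at some $f_l$, and the other diagrams vanish when $f_l=1$.

Finally, $\langle t\rangle$ is built from derivatives, evaluation, composition, products, the trace and $\varphi^*$. The
operator $\delta$ is a derivation of all these operations by the Leibniz rule. So is $\nabla$, because they are parallel; for
the trace this is the third condition of definition \ref{dfn:trace}. Hence $\cU$ commutes with $d_0$.
\end{proof}

\subsection{Twisting}

Let $\m$ be a finite-dimensional nilpotent commutative dg algebra with differential $d_\m$. Let
$\gamma\in T_{poly}E\otimes\m$ be a Maurer-Cartan element. We extend scalars to $k\oplus\m$ without changing the notation, and
we put $d_1=d_0+d_\m$ and $G=A+\tau\gamma$. By (\ref{eq:A}) and the properties of $\tau$,
\begin{equation}\label{eq:G}
\Theta+d_1G+\tfrac12[G,G]=0.
\end{equation}

Set $\cU(G)=\sum_{n\geq1}\frac1{n!}\cU_n(G,\dots,G)$. This sum is finite. Indeed, the number of arguments $\tau\gamma$ is
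bounded because $\m$ is nilpotent, and each argument $A$ lowers by one the arity of the resulting cochain. By properties (1)
and (2), $\cU(G)=\partial_A$ modulo $\m$. The $L_\infty$-equations, the fact that $\cU$ commutes with $d_1$, and
(\ref{eq:G}) give
\begin{align*}
[m_0+d_1,\cU(G)]+\tfrac12[\cU(G),\cU(G)]
&=\sum_{n\geq0}\frac1{n!}\,\cU_{n+1}\big(d_1G+\tfrac12[G,G],G,\dots,G\big)\\
&=-\sum_{n\geq0}\frac1{n!}\,\cU_{n+1}(\Theta,G,\dots,G)=-\partial_\Theta.
\end{align*}
The last equality holds by property (3), since $\Theta$ is linear in $y$. As $d_1$ is a derivation of $\cA$ with
$d_1^2=\partial_\Theta$, the cochain $m_0+d_1+\cU(G)$ has zero Gerstenhaber square. In other words,
\begin{equation}\label{eq:b}
D+d_\m+b,\qquad\textrm{where }b=m_0+\cU(G)-\partial_A,
\end{equation}
is a curved $A_\infty$-structure which deforms the dg algebra $(\cA,D)$.

\subsection{End of the proof: transfer to $S$}

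Apply lemma \ref{lem:transfer} to (\ref{eq:b}) and to the contraction (\ref{eq:contraction}) of $\cA$ onto $S$. We obtain a
curved $A_\infty$-structure $d_\m+b'$ on $S\otimes(k\oplus\m)$. The cochain $b'$ is a sum over planar rooted trees. The leaves
carry $\tau$, the internal edges carry $-h$, and the root carries $\cH$. Each vertex carries either the product $m_0$ or a
cochain
\begin{equation}\label{eq:vertex}
\frac1{j!\,n!}\,\cU_{j+n}(\underbrace{A,\dots,A}_{j},\underbrace{\tau\gamma,\dots,\tau\gamma}_{n}),\qquad n\geq1.
\end{equation}

Since $h(\tau f\cdot\tau g)=h\tau(fg)=0$, the only non-zero tree without $\gamma$ gives the product of $S$. The trees with $n$
occurrences of $\gamma$ define, by polarization, a graded symmetric multilinear map $U_n$ on $T_{poly}E$, which does not
depend on $\m$. Thus
$$b'=m_0+\sum_{n\geq1}\frac1{n!}U_n(\gamma,\dots,\gamma).$$

Every step of the construction is natural in the $E$-algebra $S$. By (\ref{eq:yoneda}), $U_n$ takes its values in $D_{poly}E$,
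and the $A_\infty$-equation for $b'$ is the Maurer-Cartan equation for $b'-m_0$ in $D_{poly}E\otimes\m$. This holds for all
$\m$ and $\gamma$, so $U$ is an $L_\infty$-morphism (appendix \ref{sec:A1}).

\begin{lem}\label{lem:first}
One has $U_1=U_{hkr}$, and each operator $U_n(\gamma_1,\dots,\gamma_n)$ vanishes when one of its arguments is $1$.
\end{lem}

\begin{proof}
Consider a tree which contains $\gamma$. Its root vertex cannot be a product, because $\cH$ is multiplicative and $\cH h=0$.
If $\gamma$ occurs only once, the root vertex is therefore of type (\ref{eq:vertex}), and all its inputs are leaves, since
$h(\tau f\cdot\tau g)=0$. As $\cH$ kills forms of positive degree, only $j=0$ contributes. What remains is
$\cH\,\cU_1(\tau\gamma)(\tau f_1,\dots,\tau f_m)=U_{hkr}(\gamma)(f_1,\dots,f_m)$.

Next, $\tau1=1$. If this leaf enters a vertex of type (\ref{eq:vertex}), the result is zero by property (4). If it enters a
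product vertex, that vertex is not the root, and the result is zero because $h\tau=h^2=0$.
\end{proof}

By theorem \ref{thm:hkr}, $U_1$ is a quasi-isomorphism. So $U$ is an $L_\infty$-quasi-isomorphism.

\subsection{Naturality and formality for sheaves}\label{sec:nat}

No choice was made other than the traced connection, so $U$ is equivariant under its automorphisms. Let $\psi:E_1\to E_2$ be
a morphism which preserves the connections and the maps to $E'$, and let $S$ be an $E_2$-algebra. The pull-back $\psi^*$
commutes with $\delta$, $\kappa$, $\nabla$ and $\cH$. It relates the vector fields $A$ of the two algebroids, and it relates
$\tau v$ to $\tau\psi v$. The cycles of the diagrams are computed in $E'$ for both algebroids. So $\psi^*$ intertwines the two
tree formulas, and $U$ commutes with $\psi$. This completes the proof of theorem \ref{thm:formal}. \qed

\medskip

In case (1) of proposition \ref{prop:traces}, the trace is computed over the field of fractions, so it is compatible with
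localization. So are the spaces $\cP(M)$, for $M$ a module over the localized ring. Hence $U$ commutes with localization and
with restriction to affine open subsets.

\begin{proof}[Proof of theorem \ref{thm:sheaf}]
We first let the connection vary. Let $E$ be a Lie algebroid over $R$ with a trace and with torsion free connections
$\nabla_0,\dots,\nabla_p$. Let $K$ be the dg algebra of polynomial forms on the $p$-simplex, with barycentric coordinates
$t_i$. Replace $\cP(M)$ by $\cP(M\otimes_kK)$, graded by total degree, and replace $\nabla$ by $d_K+\sum t_i\nabla_i$.

This operator kills $\iota$, and the trace is parallel for it. Its square is again given by a vector field $\Theta$ which is
linear in $y$ and satisfies Bianchi's identities; $\Theta$ now contains terms in the $dt_i$. Proposition \ref{prop:flat} is
unchanged. We have $\cH D'=d_K\cH$, and hence still $\cH D'\kappa=0$. So $(\tau,\cH,h)$ is a $K$-linear contraction onto
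$(M\otimes_kK,d_K)$. Lemma \ref{lem:tau} and section \ref{sec:fiber} are unchanged as well. Twisting and transfer then give
an $L_\infty$-morphism
$$T_{poly}E\to D_{poly}E\otimes_kK.$$
Its formation commutes with restriction to the faces of the simplex. At the $i$-th vertex it is the morphism $U$ defined by
$\nabla_i$.

Now cover $X$ by finitely many affine open sets $X_i$, each with a torsion free connection $\nabla_i$. For a non-empty set $I$
of indices, let $X_I=\bigcap_{i\in I}X_i$, and let $K_I$ be the algebra of forms on the simplex spanned by $I$. Let
$\widetilde D$ be the Thom-Whitney resolution of $D_{poly}E$. Its sections over an open set $V$ are the families
$$\omega_I\in\Gamma(V\cap X_I,D_{poly}E)\otimes_kK_I$$
which are compatible with restriction to faces. The diagonal map $D_{poly}E\to\widetilde D$ is a quasi-isomorphism of sheaves
of DGLA. The morphisms just constructed on the affine sets $V\cap X_I$, for $V$ affine, define an $L_\infty$-morphism of
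sheaves $T_{poly}E\to\widetilde D$. Over $X_i$, evaluation at the vertex $i$ is a quasi-isomorphism
$\widetilde D\to D_{poly}E$, and it takes the first component of our morphism to $U_{hkr}$. By theorem \ref{thm:hkr} this first
component is a quasi-isomorphism.
\end{proof}

The case $p=1$ of this construction also shows that, for a fixed trace on $E$, the homotopy class of $U$ does not depend on
the connection.

\appendix

\section{$L_\infty$-morphisms and homotopy transfer}

\subsection{Maurer-Cartan elements}\label{sec:A1}

Let $U_n$ be graded symmetric multilinear maps of the appropriate degrees between two (shifted) DGLA $\al_1$ and $\al_2$. They
form an $L_\infty$-morphism if and only if $\gamma\mapsto\sum\frac1{n!}U_n(\gamma,\dots,\gamma)$ sends the Maurer-Cartan
elements of $\al_1\otimes\m$ to those of $\al_2\otimes\m$, for every finite-dimensional nilpotent commutative dg algebra $\m$.
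Indeed, the reduced Chevalley-Eilenberg coalgebra of $\al_1$ is the union of its finite-dimensional dg subcoalgebras. The
dual of each of them is such an $\m$, and it carries a tautological Maurer-Cartan element.

\subsection{Kontsevich's theorem}

\begin{thm}[{\cite[sections 6 and 7]{K}}]\label{thm:K}
For every $d$ there is an $L_\infty$-morphism $\cU$ from polyvector fields to polydifferential operators on $\R^d$. Each $\cU_n$
is a linear combination of the operators attached to admissible graphs, with real weights independent of $d$. Moreover:
\begin{enumerate}
\item $\cU_1$ is the antisymmetrization map;
\item $\cU_n(X_1,\dots,X_n)=0$ if $n\geq2$ and the $X_i$ are vector fields;
\item $\cU_n(X,\gamma_2,\dots,\gamma_n)=0$ if $n\geq2$ and $X$ is a linear vector field;
\item for $n\geq1$, the operator $\cU_n(\gamma_1,\dots,\gamma_n)$ vanishes when one of its arguments is $1$.
\end{enumerate}
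\end{thm}

Property (4) is immediate from the definition of the weights. If no edge ends at some point of the real line, the form to be
integrated is pulled back from a configuration space of smaller dimension.

\subsection{Transfer of curved $A_\infty$-structures}

The following lemma is standard (see \cite[section 5.4]{FOOO}); we recall its proof. We work over $k\oplus\m$, with shifted
degrees. A family $b=(b_l)_{l\geq0}$ of operations is identified with a linear map on the tensor coalgebra, and $\hat b$ is
the associated coderivation. For a family $F=(F_l)_{l\geq0}$ with $F_0=0$ modulo $\m$, we write $\hat F$ for the associated
morphism of coalgebras.

\begin{lem}\label{lem:transfer}
Let $(\tau,\cH,h)$ be a contraction of a complex $(\cA,D)$ onto a complex $(S,d)$, with $1-\tau\cH=Dh+hD$ and $\cH h=0$. Let
$D+b$ be a curved $A_\infty$-structure on $\cA$ with $b_l=0$ modulo $\m$ for $l\neq2$. Then the equation
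$F=\tau\pr-h\,b\hat F$ has a unique solution, and $d+b'$, where $b'=\cH b\hat F$, is a curved $A_\infty$-structure on $S$.
\end{lem}

\begin{proof}
Define the weight of a term to be its arity plus its order in $\m$. The equation determines $F$ by induction on the weight,
and iterating it gives the sum over planar trees. Put $Q=\hat D+\hat b$ and $Q'=\hat d+\hat b'$, and let
$e=\pr(Q\hat F-\hat FQ')$. The homotopy formula gives $e=h(Db\hat F+b\hat FQ')$. Since $Q^2=0$ we have $Db=-bQ$, so
$$e=-h\,b\,(Q\hat F-\hat FQ').$$
The expression in parentheses is the coderivation along $\hat F$ with projection $e$. So the right-hand side involves only
components of $e$ of smaller weight, and $e=0$ by induction. Hence $\hat FQ'^2=Q^2\hat F=0$. As $\cH F=\pr$, we get $Q'^2=0$.
\end{proof}

\section{Existence of traces}\label{sec:B}

\begin{proof}[Proof of proposition \ref{prop:traces}]
In cases (1) and (2) we make the connection torsion free and take $\varphi=\mathrm{id}$.

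(1) Let $Q$ be the field of fractions of $R$, and let $\tr a$ be the trace of $a$ on the finite-dimensional space
$E\otimes Q$. By the Cayley-Hamilton theorem $a$ is integral over $R$. So its eigenvalues and its trace are integral over $R$,
and $\tr a\in R$. The first two identities of definition \ref{dfn:trace} are clear. For the third, write
$\nabla_u=\rho(u)+\Gamma_u$ in a basis of $E\otimes Q$, where $\Gamma_u$ is a matrix.

(2) Let $\varepsilon:P_\bullet\to E$ be the resolution. Lift $a$ to a chain map $(a_i)$ and put
$\tr a=\sum(-1)^i\tr a_i$. Two lifts are homotopic, so this is well defined, and it is cyclic. The endomorphism
$\lambda\otimes v$ has a lift concentrated in degree $0$, namely $\lambda\varepsilon\otimes\tilde v$ with
$\varepsilon\tilde v=v$. This gives the second identity.

For the third, fix $u$ and choose an operator on $P_0$ which satisfies the same Leibniz rule as $\nabla_u$. Its failure to
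lift $\nabla_u$ is an $R$-linear map $P_0\to E$, which can be corrected because $P_0$ is projective. Continuing in this way we
lift $\nabla_u$ to a chain operator $\widetilde\nabla_u$ which satisfies the Leibniz rule. Then $[\widetilde\nabla_u,a_i]$ lifts
$[\nabla_u,a]$, and the identity holds on each $P_i$.

(3) Take $E'=\rho(E)$ and $\varphi=\rho$, with the ordinary trace and any torsion free connection $\nabla'$ on the projective
module $E'$. Choose an $R$-linear section $s:E'\to E$. For $w\in\ker\rho$ and $v\in E'$ put
$$\nabla_u(w+sv)=[u,w]+s(\nabla'_{\rho u}v).$$
This is $R$-linear in $u$ because $\rho(w)=0$, and it is a connection compatible with $\nabla'$. Its torsion takes values in
$\ker\rho$, so subtracting half of the torsion preserves the compatibility.
\end{proof}

\end{document}
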